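\documentclass[12pt]{article}
\title{Flops and derived categories of singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}

\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\HH{\mathrm{HH}}
\def\sHH{\underline{\mathrm{HH}}}
\def\Ext{\mathrm{Ext}}
\def\sExt{\underline{\mathrm{Ext}}}
\def\Sing{\mathrm{Sing}}
\def\Spec{\mathrm{Spec}\,}
\def\ch{\mathrm{ch}}

\begin{document}
\maketitle

\section{Introduction}

Namikawa proved in [Na 1, Corollary 25] that a flop over a conical symplectic variety does not change the singularities: both sides deform, locally trivially, to the same variety. One expects that a symplectic flop does not change the derived category either. We study this question for projective varieties, and find that a singular point reverses the usual relation between birational and derived equivalence.

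We work over $\C$ and write $D(X)$ for the bounded derived category of coherent sheaves. Following [B-L], a normal projective variety $X$ is called {\em primitive symplectic} if
\begin{enumerate}
\item $X_{reg}$ carries a symplectic form $\sigma$ which extends to a regular 2-form on a resolution of $X$,
\item $H^1(X,\cO_X)=0$ and $H^0(X_{reg},\Omega^2)=\C\sigma$.
\end{enumerate}

For smooth varieties of this kind, the D-equivalence conjecture predicts that birational varieties are derived equivalent. It has been established for Mukai flops ([Kaw], [Na 2]), locally over the base of a symplectic resolution [Ka 2], and for the $K3^{[n]}$ type [MSYZ]; see [DWZ] for the Kummer type. Flops of Gorenstein terminal threefolds also induce derived equivalences [Ch]. In the other direction, derived equivalent symplectic manifolds need not be birational [MMY]. Our first result says that this last phenomenon disappears in the presence of a singular point.
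\medskip

{\bf Theorem 9}. {\em Let $X$ and $X'$ be primitive symplectic varieties of dimension at least $4$, and let $X$ have an isolated singular point. Assume one of the following.}

(a) {\em $X$ and $X'$ have only isolated singularities.}

(b) {\em $X$ and $X'$ have only terminal quotient singularities.}

\noindent{\em If $D(X)\cong D(X')$, then $X$ and $X'$ are birational. More precisely, for every Fourier--Mukai equivalence $\Phi:D(X)\to D(X')$ there is a birational map $f:X\dashrightarrow X'$ with $[\Phi(\cO_x)]=\pm[\cO_{f(x)}]$ in $G_0(X')_{\Q}$ for general $x\in X$.}
\medskip

No deformation type is fixed and nothing is assumed about $b_2$. Case (a) contains all singular terminal fourfolds. We obtain a reconstruction theorem, although the canonical class is trivial.
\medskip

{\bf Corollary 10}. {\em In Theorem 9, assume that $X$ is $\Q$-factorial of Picard number one. Then $D(X)\cong D(X')$ if and only if $X\cong X'$.}
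\medskip

Our second result disproves the singular version of the D-equivalence conjecture.
\medskip

{\bf Theorem 16}. {\em There are primitive symplectic fourfolds $X$ and $X'$, related by a flop, whose singularities are all of type $\frac13(1,1,2,2)$ (hence isolated, $\Q$-factorial, Gorenstein and terminal), and such that $D(X)$ and $D(X')$ are not equivalent.}
\medskip

This flop is a projective version of [Na 1, Example 33]. The theorem excludes every exact $\C$-linear equivalence, whether or not it is related to the flop. Thus, for the varieties of Theorem 9, derived equivalence is strictly finer than birational equivalence.

The mechanism is the following. A Fourier--Mukai transform usually mixes commutative deformations with the noncommutative deformation given by the Poisson bracket. A twistor deformation is locally trivial, so an isolated singular point does not see it. In dimension at least $4$, such a point does see the Poisson bracket. Hence the two cannot be mixed. We use this to deform the kernel of the equivalence until it becomes a graph.

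The use of a generic non-projective or twisted deformation to simplify a kernel is due to Huybrechts, Macr\`{\i} and Stellari for K3 surfaces ([HMS 1], [HMS 2]), and the first order theory is due to Toda [To]. Our deformation starts in the direction of Kaledin's twistor deformation [Ka 1], and Proposition 3 is modelled on his argument that its generic fiber has no complete curves (cf. [Na 1, Proposition 23]). Stable Hochschild cohomology goes back to Buchweitz [Bu]; see [Wa], [Ke].

We do not prove Theorem 9 for arbitrary terminal singularities, and leave the following open.
\medskip

{\bf Conjecture}. {\em Derived equivalent primitive symplectic varieties which are terminal and not smooth are birational.}
\medskip

The paper is arranged as follows. In \S 2 we study the class of the Poisson bracket in stable Hochschild cohomology. In \S 3 we construct a twisted deformation along which only sheaves with finite support deform. The key result is Theorem 6 in \S 4, which lifts the kernel along this deformation. Theorem 9 is deduced in \S 5. In \S 6 we find a condition which a flop must satisfy if it comes from an equivalence, and in \S 7 we construct a flop violating it.

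Throughout, $X$ and $X'$ are primitive symplectic, $\dim X=2n\geq 4$, and $\pi$, $\pi'$ are the Poisson bivectors. These varieties have rational Gorenstein singularities and trivial dualizing sheaf. Every bivector on $X_{reg}$ is a multiple of $\pi$. We put $A:=\C[[t]]$ and $A_m:=A/(t^{m+1})$.

\section{Stable Hochschild cohomology}

(i) {\bf Stable Ext} (cf. [Bu], [Or]): Let $W$ be a quasi-projective Gorenstein scheme, let $M\in D(W)$, and let $N$ be a bounded complex of quasi-coherent sheaves. With $M^{\vee}:=R\mathcal{H}om(M,\cO_W)$, put
$$\cT(M,N):=\mathrm{Cone}\bigl(M^{\vee}\otimes^LN\to R\mathcal{H}om(M,N)\bigr),$$
$$\sExt^i(M,N):=\mathbf{H}^i(W,\cT(M,N)).$$
The complex $\cT(M,N)$ is zero if $N$ has finite Tor-dimension. For $N\in D(W)$, the group $\sExt^i(M,N)$ consists of the morphisms $M\to N[i]$ in $D(W)/\mathrm{Perf}(W)$. The support of $\cT(M,M)$ is the locus where $M$ is not perfect. We call a class in $\Ext^i$ {\em stably zero} if its image in $\sExt^i$ vanishes.
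\medskip

(ii) {\bf The class of the Poisson bracket}: For an open set $U\subset X$, put
$$\HH^i(U):=\Ext^i_{U\times U}(\cO_{\Delta},\cO_{\Delta}),\qquad \sHH^i(U):=\sExt^i_{U\times U}(\cO_{\Delta},\cO_{\Delta}).$$
A class in $\HH^2(U)$ determines a bivector on $U_{reg}$. The Poisson bracket is a Hochschild cocycle, and its class in $\HH^2(X)$ is again denoted by $\pi$.

Let $U=\Spec R$ be affine. Then $\HH^0(U)=R$ and $\HH^1(U)=\mathrm{Der}(R)$. Let $C_{\bullet}=R\otimes^L_{R\otimes R}R$ be the Hochschild chain complex, with homology $\HH_j(R)$. By duality $\cO_{\Delta}^{\vee}=\omega_R^{-1}[-2n]$, so there is an exact sequence
\begin{equation}
\omega_R^{-1}\otimes\HH_{2n-i}(R)\stackrel{\gamma}{\to}\HH^i(U)\to\sHH^i(U)\to\omega_R^{-1}\otimes\HH_{2n-i-1}(R).
\end{equation}
The formula $a_0\otimes\cdots\otimes a_j\mapsto\frac{1}{j!}a_0\,da_1\wedge\cdots\wedge da_j$ defines a map of complexes
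$$\epsilon:C_{\bullet}\to\bigoplus_j\Omega^j_R[j],$$
where $\Omega_R^j$ denotes K\"ahler differentials. It is surjective on homology, and it is a quasi-isomorphism over $U_{reg}$. A computation with the Koszul resolution of the diagonal identifies $\gamma$ over $U_{reg}$, up to a non-zero constant, with the contraction $\wedge^{2n}\Theta\otimes\Omega^{2n-i}\cong\wedge^i\Theta$.

Define an ideal $J_X\subset\cO_X$ by
$$\mathrm{Im}(\Omega^{2n}_X\to\omega_X)=J_X\cdot\sigma^n.$$
It is generated by the Jacobians of $2n$-tuples of functions.
\medskip

{\bf Proposition 1}. {\em Let $U=\Spec R\subset X$ be affine open.}

(1) {\em A function $g\in\HH^0(U)$ is stably zero if and only if $g\in J_X(U)$.}

(2) {\em Let $c\in\HH^2(U)$ be stably zero, with bivector $\lambda\pi$, $\lambda\in\C$. Then $\lambda\sigma^{n-1}$ comes from $\Omega^{2n-2}_R$.}

(3) {\em If in $(2)$ the set $\Sing(U)$ is a single point $p$, then $\lambda=0$ and $c=0$.}
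\medskip

{\em Proof}. Parts (1) and (2) follow from the description of $\gamma$.

For (3), every derivation of $R$ preserves the singular locus, so $\{R,R\}\subset m_p$. Since $n\geq2$, contraction with $\pi^{n-1}$ maps $\Omega_R^{2n-2}$ into $m_p$. But $\langle\pi^{n-1},\sigma^{n-1}\rangle$ is a non-zero constant. Hence $\lambda=0$.

Trivialize $\omega_R$ and write $c=\gamma(y)$. The form $\epsilon(y)$ now vanishes on $U_{reg}$. As $\epsilon$ is a quasi-isomorphism there, $y$ restricts to zero in the hypercohomology of $C_{\bullet}$ on $U_{reg}$. Thus $c$ restricts to zero in $\HH^2(U_{reg})$, and so it comes from the second cohomology of
$$R\Gamma_p R\mathrm{Hom}_R(C_{\bullet},R)=R\mathrm{Hom}_R(C_{\bullet},R\Gamma_pR).$$
This complex lies in degrees $\geq2n$ because $R$ is Cohen--Macaulay. Hence $c=0$. Q.E.D.
\medskip

{\bf Lemma 2}. {\em Assume that $X$ has only terminal quotient singularities. Let $U\subset X$ be affine open and $p\in\Sing(U)$.}

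(1) {\em A class in $\HH^2(U)$ is determined by its bivector.}

(2) {\em The ring $\sHH^0(U)_p$ is local, and $\pi\neq0$ in $\sHH^2(U)_p$.}
\medskip

{\em Proof}. The module $\HH^2(U)$ is the sum of the bivectors and of the Harrison cohomology $T^1_U$. The latter vanishes by Schlessinger's rigidity theorem [Sch], since $\Sing(U)$ has codimension at least $4$. This gives (1).

Part (2) is \'etale local. So let $R=\C[W]^{\Gamma}$, graded by degree, with $p$ the origin. Write $W=W^{\Gamma}\oplus W'$ with $\dim W'=2r\geq4$. The ring $R'=\C[W']^{\Gamma}$ has no elements of degree one. By the normalized bar complex, $\HH_j(R')$ lies in degrees $\geq2j$. By the K\"unneth formula, $\HH_{2n-1}(R)$ lies in degrees
$$\geq(2n-2r)+2(2r-1)>2n.$$
The generator of $\omega_R^{-1}$ has degree $-2n$. By the sequence (1), $\sHH^0$ is therefore a non-negatively graded finite $R$-algebra with degree zero part $\C$. Its localization at the origin is local.

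Finally, an element of $\Omega_R^{2n-2}$ of degree $2n-2$ is pulled back from $W^{\Gamma}$, whereas $\sigma^{n-1}$ is not. Proposition 1 (2) shows that $\pi$ is not stably zero at $p$. Q.E.D.
\medskip

(iii) {\bf Kernels}: If $D(X)\cong D(X')$, there is an equivalence $\Phi$ given by a kernel $P\in D(X\times X')$ which is invertible under convolution ([Ba], [L-O]). The same kernel gives the transposed equivalence $\Phi^t:D(X')\to D(X)$. These functors, and their products with the identity of another variety, preserve bounded coherent complexes and perfect complexes. In particular $P$ has finite Tor-dimension over each factor. Comparing Serre functors, we get $\dim X'=2n$.

The complex $P\otimes^L\C(x,y)=\Phi(\cO_x)\otimes^L\C(y)$ is bounded if $x$ or $y$ is a smooth point. Hence {\em $P$ is perfect outside $\Sing(X)\times\Sing(X')$}. If $p\in\Sing(X)$, then $\Phi(\cO_p)$ is not perfect, so $P$ fails to be perfect at some point $(p,q)$.

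For $U\subset X$ open, $\mathrm{id}_U\times\Phi$ sends $\cO_{\Delta}$ to $P_U:=P|_{U\times X'}$. Therefore
\begin{equation}
\HH^i(U)\cong\Ext^i(P_U,P_U),\qquad\sHH^i(U)\cong\sExt^i(P_U,P_U).
\end{equation}
The same holds for open subsets of $X'$. In particular $\HH^i(X)\cong\HH^i(X')$.

\section{Twisted twistor deformations}

In this section $\sigma$ is the symplectic form of $X'$. Let $h$ be the class of an ample line bundle on $X'$. The Hamiltonian vector fields of the logarithms of its transition functions define a class $\kappa\in H^1(X',\Theta_{X'})$, which we normalize by
$$\iota(\kappa)\sigma=h.$$
This is the Kodaira--Spencer class of a twistor deformation (cf. [Na 1, Lemma 16]). Locally trivial deformations of a primitive symplectic variety are unobstructed [B-L, Theorem 4.7]. So there is a locally trivial formal deformation $\cX'=\{X'_m\}$ over $A$ with Kodaira--Spencer class $\kappa$.

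The space $H^2(X',\cO_{X'})$ is spanned by $\bar\sigma$, which comes from $H^2(X',\C)$. Hence $\bar\sigma$ lifts compatibly to all $H^2(X'_m,\cO)$. Represent such a lift by a \v{C}ech cocycle $\beta$ on $\cX'$. For $b\in\C$ put
$$\alpha:=\exp(bt\beta).$$
From now on, sheaves on $\cX'$, and on formal schemes over $\cX'$, are $\alpha$-twisted. Their reductions modulo $t$ are ordinary sheaves.

By a {\em rigid point} of a formal scheme of finite type over $A$ we mean an integral closed subscheme which is finite and flat over $A$. On a chart $\mathrm{Spf}\,C$, the rigid points are the maximal ideals of $C[1/t]$. Each closed point in the support of an $A$-flat coherent sheaf lies on a rigid point of that support.
\medskip

{\bf Proposition 3}. {\em For $b$ outside a countable set, every $A$-flat coherent twisted sheaf on $\cX'$ has finite support.}
\medskip

{\em Proof}. Let $\rho:\tilde X\to X'$ be a functorial resolution, and let $E$ be an exceptional divisor such that $-E$ is $\rho$-ample. Vector fields on $X'$ lift to vector fields tangent to $E$ [GKK]. Hence $\rho$ and $\cO(E)$ deform along with $\cX'$. We use the same letters for the classes induced by $\kappa$, $h$, $\sigma$ on $\tilde X$. Then $\iota(\kappa)\sigma=h$, and $\iota(\kappa)h=a\bar\sigma$ for a constant $a$.

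Suppose that an $A$-flat sheaf has support of dimension $d\geq1$. Pull it back to the resolution, divide by the $t$-torsion, tensor with $\cO(-lE)$, and let $G$ be the reduction modulo $t$. Rigid points lift to the resolution, so $\rho(\mathrm{Supp}\,G)$ has dimension $d$. Put
$$u(x):=\int_{\tilde X}x\cdot\ch(G).$$
Since $h$, $\sigma$, $\bar\sigma$ come from $H^2(X',\C)$, the functional $u$ kills any product of more than $d$ of them. Cutting $G$ by $d$ general very ample divisors of $X'$ leaves a non-zero sheaf supported on fibers of $\rho$. Therefore $u(h^d)>0$ for $l\gg0$.

The sheaf $G$ has a twisted first order deformation. Its obstruction class therefore vanishes [To]:
$$\iota(\kappa)\mathrm{at}(G)+b\bar\sigma\cdot\mathrm{id}_G=0,$$
where a sign depending on conventions is absorbed in $b$. Multiplying by powers of the Atiyah class and taking traces, we get (cf. [B-F, \S4])
$$\iota(\kappa)\ch_{j+1}(G)+b\bar\sigma\,\ch_j(G)=0.$$
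Now multiply by $\sigma h^{k-1}$, with $k=2n-1-j$, and integrate. As $\iota(\kappa)$ is a derivation, the result is
\begin{equation}
u(h^k)+(k-1)a\,u(\sigma\bar\sigma h^{k-2})=b\,u(\sigma\bar\sigma h^{k-1})\qquad(1\leq k\leq2n).
\end{equation}
For $k=d$ the right hand side is zero. This forces $d\geq2$ and $u(\sigma\bar\sigma h^{d-2})\neq0$. The equation for $k=d-1$ then expresses $b$ in terms of $\ch(G)\in H^*(\tilde X,\Q)$. Only countably many $b$ arise in this way. Q.E.D.
\medskip

We fix $b$ outside this countable set.

\section{Deformations of the kernel}

In this section and the next, $X$, $X'$ and $\Phi$ are as in Theorem 9. Call an affine open set $U=\Spec R\subset X$ {\em admissible} if it contains at most one singular point.

A {\em lift of order $m$} over $U$ is a bounded coherent twisted complex $\cP_m$ on $U\times X'_m$ together with an isomorphism $\cP_m\otimes^L_{A_m}\C\cong P_U$. We use the standard obstruction theory of complexes ([Li]; for a form which covers twisted sheaves, [Lo]). By (2), the negative self-extensions of $P_U$ vanish, and the theory reads as follows. There is a functorial obstruction
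$$o(\cP_m)\in\HH^2(U)$$
to extending $\cP_m$ to order $m+1$. If it vanishes, the extensions form a torsor under $\mathrm{Der}(R)$. The automorphisms of a lift of order $m$ are the units of $R\otimes A_m$ congruent to $1$ modulo $t$.
\medskip

{\bf Lemma 4}. {\em For two lifts $\cP_m$, $\cP'_m$ over $U$ there is a unique $A_m$-automorphism $\theta$ of $R\otimes A_m$, trivial modulo $t$, such that $\theta^*\cP_m\cong\cP'_m$. Moreover $o(\cP_m)=o(\cP'_m)$.}
\medskip

{\em Proof}. An automorphism trivial modulo $t$ is the exponential of a derivation, so it extends to every higher order. Pulling back by $1+t^m\xi$ changes an extension from order $m-1$ to order $m$ by the class $\xi\in\mathrm{Der}(R)$. Existence follows by induction on $m$. So does uniqueness, because automorphisms of a lift extend to any extension of it. The last assertion follows from the functoriality of $o$. Q.E.D.
\medskip

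Let $U$ be admissible with a singular point $p$. Let $V\subset X'$ be an affine open set on which $\cX'$ and $\alpha$ are trivialized. Given a lift $\cP_m$ with reductions $\cP_j$, put
$$E^i_j:=\sExt^i_{U\times V\times\Spec A_j}(\cP_j,\cP_j).$$
By adjunction $E^i_j=\sExt^i(\cP_m,\cP_j)$, computed over $A_m$. Hence, for $0\leq k<j\leq m$, we have long exact sequences
\begin{equation}
\cdots\to E^i_{j-k-1}\stackrel{t^{k+1}}{\longrightarrow}E^i_j\to E^i_k\to E^{i+1}_{j-k-1}\to\cdots.
\end{equation}

{\bf Lemma 5}. (1) {\em The ring $E^*_0$ is a direct factor of $\sHH^*(V)$.}

(2) {\em The reduction maps $E^i_j\to E^i_k$ are surjective. Hence the maps $t^{k+1}$ in the sequences $(4)$ are injective.}
\medskip

{\em Proof}. We have $\sHH^*(V)=\mathbf{H}^*(X\times V,\cT(P,P))$. The complex $\cT(P,P)$ is supported in $\Sing(X)\times V$, where $\{p\}\times V$ is open and closed. This gives (1).

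We next lift an arbitrary element of $E^i_0$ to $E^i_m$. By (1), it comes from a diagram
$$\cO_{\Delta}\to Q\stackrel{s}{\leftarrow}\cO_{\Delta}[i]$$
in $D(V\times V)$ in which the cone of $s$ is perfect. Convolve this diagram with $\cP_m$, that is, tensor it over one factor $\cO(V)$. We obtain
$$\cP_m\to Q'\stackrel{s'}{\leftarrow}\cP_m[i]$$
on $U\times V\times\Spec A_m$, with $Q'$ quasi-coherent. Convolution sends the free bimodule to $\cO(V)\otimes_{\C}\cP_m$. This has finite Tor-dimension, because $\cP_m$ has finite Tor-dimension over $R\otimes A_m$. So the cone of $s'$ has finite Tor-dimension, and $s'$ induces an isomorphism on $\sExt^*(\cP_m,-)$. The diagram thus defines the required element of $E^i_m$.

By the sequence (4) with $k=0$ and induction on $j$, the reductions of these elements generate $E^i_j$ over $A_j$. This proves (2). Q.E.D.
\medskip

{\bf Theorem 6}. {\em Over an admissible open set, every lift extends to all orders.}
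\medskip

{\em Proof}. Assume inductively that lifts of order $m$ exist over all admissible $U$. By Lemma 4 the obstructions $o_U\in\HH^2(U)$ do not depend on the lifts, and they are compatible with restriction. Their bivectors glue to a bivector on $X_{reg}$, say $\lambda\pi$. For smooth $U$ we have $o_U=\lambda\pi$. It therefore suffices to prove $o_U=0$ when $U$ has a singular point $p$. Such a $U$ exists by hypothesis, so $\lambda=0$ will follow.
\medskip

{\bf Claim}. {\em For every $V$ as above, the image of $o_U$ in $E^2_0$ is zero.}
\medskip

Let $(F,d_0)$ be a bounded above resolution of $P|_{U\times V}$ by finite free modules. The lift is represented by $F\otimes A_m$ with a differential $d=d_0+td_1+\cdots+t^md_m$. On $F[t]$ we have
$$d^2\equiv t^{m+1}o\pmod{t^{m+2}},$$
where $o$ represents the restriction of $o_U$, up to sign. Differentiate with respect to $t$:
$$\dot d\,d+d\,\dot d\equiv(m+1)t^mo\pmod{t^{m+1}}.$$
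Thus $t^mo$ is null-homotopic on $F\otimes A_m$. In particular the class of $o$ lies in the kernel of $t^m:E^2_0\to E^2_m$. This kernel is zero by Lemma 5, and the Claim follows.
\medskip

{\bf Case (a)}: The complex $\cT(P_U,P_U)$ is supported on the finite set $\{p\}\times\Sing(X')$. By the Claim and the isomorphisms (2), $o_U$ is stably zero. Proposition 1 (3) gives $o_U=0$.
\medskip

{\bf Case (b)}: Here $o_U=\lambda\pi$ by Lemma 2 (1). Choose a point $(p,q)$ at which $P$ is not perfect, and take $V\ni q$. The localization of $E_0^*$ at $q$ is a non-zero direct factor of $\sHH^*(V)_q$. By Lemma 2 (2) it is the whole ring, and $\pi'$ has non-zero image in $E^2_0$. Now $\pi'\in\HH^2(X')$ corresponds to a class in $\HH^2(X)$, whose restriction to $U$ is a multiple of $\pi$ by Lemma 2 (1). Hence $\pi$ also has non-zero image in $E^2_0$. The Claim gives $\lambda=0$. Q.E.D.

\section{The birational map}

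Let $U=\Spec R$ be admissible and put $\cU:=\mathrm{Spf}\,R[[t]]$. By Theorem 6 there is a compatible system of lifts. Its limit is a bounded coherent twisted complex $\cP$ on $\cU\times_A\cX'$, locally of the form $(F[[t]],d)$. We call it a {\em formal lift}.

Let $\Phi_t$ be the functor with kernel $\cP$. We apply it to coherent sheaves on $\cU$ which are finite over $A$. It induces isomorphisms on all Ext groups between such sheaves. Indeed, the complexes computing these groups are derived $t$-complete, and modulo $t$ the assertion is the full faithfulness of $\Phi$.
\medskip

{\bf Lemma 7}. {\em Let $\xi$ be a rigid point of $\cU$. After inverting $t$, the complex $\Phi_t(\cO_{\xi})$ is a shift of $\cO_{\eta}$, where $\eta$ is a rigid point of $\cX'$ with the same residue field as $\xi$.}
\medskip

{\em Proof}. Invert $t$. By Proposition 3, the cohomology sheaves of $\Phi_t(\cO_{\xi})$ have finite length. The complex has no negative self-extensions, and its endomorphism ring is the field $k(\xi)$. We argue as in [Hu, Lemma 4.5]. Being indecomposable, the complex is supported at a single rigid point $\eta$. So there is a non-zero map from its top cohomology sheaf to its bottom one. If their degrees were different, this would give a negative self-extension. Hence the complex is a shifted sheaf. This sheaf is simple, for otherwise it has a non-zero nilpotent endomorphism. Its endomorphism ring is then $k(\eta)$. Q.E.D.
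\medskip

Let $\cF^j$ be the quotient of $\cH^j(\cP)$ by its $t$-torsion.
\medskip

{\bf Proposition 8}. (1) {\em Exactly one of these sheaves, say $\cF=\cF^i$, is non-zero. The support of any non-zero coherent subsheaf of $\cF$ dominates $U$.}

(2) {\em Over a dense open set $U^0\subset U$, the sheaf $\cF$ is a line bundle on the graph of a morphism $f_t:\cU^0\to\cX'$.}

(3) {\em The set $Z:=\mathrm{Supp}(\cF/t\cF)\subset U\times X'$ has pure dimension $2n$. For every closed point $(x,y)\in Z$,}
\begin{equation}
[\Phi(\cO_x)]=(-1)^i[\cO_y]\quad\text{\em in }G_0(X')_{\Q}.
\end{equation}

{\em Proof}. Let $\zeta$ be a rigid point of the product, lying over $\xi$, and localize $\cP[1/t]$ at $\zeta$. By Lemma 7, its derived fiber over $\xi$ is either zero or one-dimensional over $k(\xi)$ and concentrated in one degree. By the local criterion of flatness (cf. [Hu, Lemma 3.31]), the localization is zero or a shifted module which is flat over $R[[t]][1/t]$. In the second case its completion is free of rank one over the completed local ring of $\xi$. In particular each $\cF^j$ is torsion free over $R[[t]]$, and its support on the generic fiber is empty or of pure dimension $2n$. The same then holds for its support on the special fiber.

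Let $\cG\subset\cF^j$ be a non-zero coherent subsheaf, and suppose that some $0\neq u\in R$ kills $\cG/t\cG$. Then $u/t$ acts on $\cG$. By properness $\mathrm{End}(\cG)$ is a finite $R[[t]]$-algebra, and it is torsion free. So $u/t$ is integral over $R[[t]]$, which is absurd. Hence the support of $\cG$ dominates $U$.

Choose $U^0$ so that all $\cF^j/t\cF^j$ are flat over it. Then the $\cF^j$ are flat over $\cU^0$. Restrict them to a section $\xi$ through a point $x\in U^0$. By Lemma 7, the fibers of the sheaves $\cF^j/t\cF^j$ over $x$ have total length one. This proves (1). It also shows that $\cF$ is finite and locally free of rank one over $\cU^0$, which is (2).

Finally, choose a rigid point of the support of $\cF$ through $(x,y)$. Its projections $\xi$ and $\eta$ have the same degree $e$ over $A$, and $\Phi_t(\cO_{\xi})\cong\cO_{\eta}[-i]$ after inverting $t$. The class of $M\otimes^L_A\C$ in $G_0(X')$ vanishes when $M$ is $t$-torsion. Hence $e[\Phi(\cO_x)]=(-1)^ie[\cO_y]$. Q.E.D.
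\medskip

We shall use Mumford's theorem in the following form.
\medskip

$(*)$ {\em Let $\Gamma$ be a smooth variety and let $a_1,a_2:\Gamma\to X_{reg}$ be morphisms. If $[\cO_{a_1(z)}]=[\cO_{a_2(z)}]$ in $G_0(X)_{\Q}$ for all $z$, then $a_1^*\sigma=a_2^*\sigma$.}
\medskip

Indeed, by Riemann--Roch [Fu, Chapter 18] the two points have the same class in $\mathrm{CH}_0(X)_{\Q}$. This group does not change under a resolution, since the fibers are rationally chain connected [H-M]. On the resolution, $(*)$ is the usual statement [Vo 1, Chapter 10].
\medskip

{\bf Theorem 9}. {\em Let $X$ and $X'$ be primitive symplectic varieties of dimension at least $4$, and let $X$ have an isolated singular point. Assume one of the following.}

(a) {\em $X$ and $X'$ have only isolated singularities.}

(b) {\em $X$ and $X'$ have only terminal quotient singularities.}

\noindent{\em If $D(X)\cong D(X')$, then $X$ and $X'$ are birational. More precisely, for every Fourier--Mukai equivalence $\Phi:D(X)\to D(X')$ there is a birational map $f:X\dashrightarrow X'$ with $[\Phi(\cO_x)]=\pm[\cO_{f(x)}]$ in $G_0(X')_{\Q}$ for general $x\in X$.}
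\medskip

{\em Proof}. Let $f:U^0\to X'$ be the reduction of $f_t$ modulo $t$. Shrink $U^0$ so that it is smooth and $f$ is a smooth morphism onto a smooth locally closed subvariety. Since $\Phi$ is bijective on $G_0$, the formula (5) shows that points in one fiber of $f$ have the same class in $G_0(X)_{\Q}$.

Apply $(*)$ to the two projections of $U^0\times_{X'}U^0$. At a point of the diagonal, evaluate on the tangent vectors $(v,0)$ and $(w,w)$, where $df(v)=0$ and $w$ is arbitrary. We get $\sigma(v,w)=0$, hence $v=0$. So, after shrinking again, $f$ is an \'etale morphism to $X'_{reg}$, and $f_t$ is \'etale too.

Suppose that $f(x_1)=f(x_2)$ with $x_1\neq x_2$. A section of $\cX'$ through this point lifts to sections $\xi_1$, $\xi_2$ through $x_1$, $x_2$. Then $\Phi_t(\cO_{\xi_1})$ and $\Phi_t(\cO_{\xi_2})$ become isomorphic and non-zero after inverting $t$. This contradicts $\mathrm{Hom}(\cO_{\xi_1},\cO_{\xi_2})=0$. Thus $f$ is an open immersion. Q.E.D.
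\medskip

{\bf Corollary 10}. {\em In Theorem 9, assume that $X$ is $\Q$-factorial of Picard number one. Then $D(X)\cong D(X')$ if and only if $X\cong X'$.}
\medskip

{\em Proof}. Both varieties are terminal; in case (a) this is because the singular loci have codimension at least $4$ [Na 3]. Their canonical classes are trivial, so $f$ is an isomorphism in codimension one. The transform of an ample divisor of $X'$ is ample on $X$. Hence $f$ is an isomorphism. Q.E.D.

\section{Flops}

In this section $X$ and $X'$ are singular and have only isolated quotient singularities. So they are $\Q$-factorial and are covered by admissible open sets. We fix a Fourier--Mukai equivalence $\Phi$.

By Lemma 4, two formal lifts over $U$ are identified by an automorphism of $\cU$ and an isomorphism of complexes. Both are trivial modulo $t$, and they are unique up to a unit congruent to $1$. Consider a subquotient of $\cH^j(\cP)$ which is defined by kernels and images of powers of $t$, and which is killed by $t$. It is independent of the lift up to a canonical isomorphism. Therefore such subquotients glue to coherent sheaves on $X\times X'$.

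In particular the sheaves $\cF/t\cF$ glue to a sheaf $F_0$. We now write $Z$ for its support in $X\times X'$. By Proposition 8, its cycle is
$$[F_0]_{2n}=\Gamma_f+\sum_ka_kZ_k,\qquad a_k>0,$$
where $\Gamma_f$ is the closure of the graph of $f$ and no $Z_k$ dominates $X$. Define
$$\psi:\mathrm{Pic}(X')_{\Q}\to\mathrm{Pic}(X)_{\Q},\qquad\psi(L):=(\mathrm{pr}_1)_*\bigl(\mathrm{pr}_2^*c_1(L)\cap[F_0]_{2n}\bigr).$$
Explicitly,
\begin{equation}
\psi(L)=f^*L+\sum a_k(L\cdot C_k)D_k.
\end{equation}
Here the sum runs over those $Z_k$ whose image in $X$ is a divisor $D_k$, and the curve $C_k\subset X'$ is a general fiber of $Z_k\to D_k$. Let $\psi'$ be the map attached in the same way to $\Phi^{-1}$.
\medskip

{\bf Lemma 11}. $\psi'\circ\psi=\mathrm{id}$.
\medskip

{\em Proof}. The exact sequences
$$0\to\cH^j(\cP)/t\cH^j(\cP)\to\cH^j(P)\to\mathrm{Ker}\bigl(t|_{\cH^{j+1}(\cP)}\bigr)\to0$$
glue on $X\times X'$. On the torsion subsheaf of $\cH^j(\cP)$, the kernel and the cokernel of $t$ have the same class in $G_0(X\times X')$, as one sees by filtering with powers of $t$. Hence $[P]=(-1)^i[F_0]$.

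By Riemann--Roch, $(-1)^i\Phi^t$ preserves the rank of a perfect complex. On classes of rank zero it acts on $c_1$ by $\psi$. The same applies to the transpose of $\Phi^{-1}$, which is inverse to $\Phi^t$. Q.E.D.
\medskip

{\bf Proposition 12}. {\em Let
$$X\stackrel{c}{\to}Y\stackrel{c'}{\leftarrow}X'$$
be small birational morphisms to a projective variety with rational singularities. Assume that $f=(c')^{-1}\circ c$, and that no $Z_k$ maps onto a divisor of $X$. Let $p\in\Sing(X)$ and let $Y_0$ be an affine neighborhood of $c(p)$. Then there is a point $q\in\Sing(X')$ over $Y_0$ such that, for all $g_0\in\cO(Y_0)$,}
$$(c')^*g_0\in J_{X',q}\ \Longrightarrow\ c^*g_0\in J_{X,p}.$$

{\em Proof}. (i) Put $W':=(c')^{-1}(Y_0)$ and $S:=\Gamma(W',\cO_{\cX'})$. Since $H^1(W',\cO_{X'})=0$, the map $S\to\cO(Y_0)$ is surjective. Take an admissible neighborhood $U=\Spec R\subset c^{-1}(Y_0)$ of $p$, and a formal lift over it.

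By assumption there is a smooth open set $U^1\subset U$, with complement of codimension at least $2$, over which $Z$ is the graph of a morphism to $W'$. Over $\cU^1$ the sheaf $\cF$ is finite and torsion free of rank one. So each $g\in S$ acts on it as a function
$$\varphi(g)\in\cO(U^1)[[t]]=R[[t]].$$
The homomorphism $\varphi$ reduces to $c^*$ modulo $t$.

Let $\cF_1$ be the quotient of $\cF|_{U\times W'}$ by all the functions $g-\varphi(g)$. Its support lies in $U\times_YX'$, which is closed in $U\times X'$. Hence $\cF_1$ is a coherent quotient of $\cF$ on the whole product. The kernel vanishes over $U^1$, so it is zero by Proposition 8 (1). Thus $\cF$ is supported in $U\times W'$, and $g$ acts on all of $\cF$ as $\varphi(g)$.

(ii) Choose $q$ such that $P$ is not perfect at $(p,q)$. Let $V$ be a small affine neighborhood of $q$, and use the notation of Lemma 5. By the isomorphisms (2), $E^0_0$ is a non-zero direct factor of $\sHH^0(U)$. This ring is local by Lemma 2, so $E^0_0=\sHH^0(U)$. By Lemma 5, the ring
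$$E_{\infty}:=\varprojlim E^0_m$$
has no $t$-torsion and surjects onto $E^0_0$. It does not change when $U$ and $V$ shrink around $p$ and $q$. In particular $\cP$ is not killed by a power of $t$ near $(p,q)$. So $(p,q)\in Z$, hence $q\in W'$, and we may assume $V\subset W'$.

On $U\times V$ we have $\cP[1/t]=\cF[1/t][-i]$. By (i), a power of $t$ kills the endomorphism $g-\varphi(g)$ of $\cP$ there. Consequently $g=\varphi(g)$ in $E_{\infty}$.

(iii) Suppose that $(c')^*g_0\in J_{X',q}$, and lift $g_0$ to $g\in S$. In $\cO(V)[[t]]$ write $g=g_0+tg_1$. By Proposition 1 (1), multiplication by $g_0$ on the diagonal of $V$ factors through a perfect complex. Convolving as in Lemma 5, we see that multiplication by $g_0$ on $\cP_m$ factors through a complex of finite Tor-dimension. So $g_0=0$ in $E_{\infty}$, and $\varphi(g)=g\in tE_{\infty}$. Reducing modulo $t$, we find that $c^*g_0$ is zero in $\sHH^0(U)$. By Proposition 1 (1), $c^*g_0\in J_{X,p}$. Q.E.D.

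\section{An example}

Let $\zeta$ be a primitive cube root of unity. Let $S$ be the K3 surface
$$w^2=x_0^6+x_1^6+x_2^6,$$
and let $G\cong\Z/3\Z$ act by $x_j\mapsto\zeta^jx_j$, $w\mapsto w$. The action is symplectic with six fixed points, so $H^2(S,\Z)^G$ has rank $10$. The induced action on $M_0:=S^{[2]}$ has finitely many fixed points. The fibers of the double cover $S\to\mathbf{P}^2$ form a $G$-invariant plane $\Pi_0\subset M_0$.

Let $\Lambda=H^2(S,\Z)\oplus\Z\delta$ be the lattice $H^2(M_0,\Z)$ with the Beauville--Bogomolov form $(\,,\,)$, and let $H\in H^2(S,\Z)$ be the pull-back of a line. Then $H^2=2$ and $\delta^2=-2$. Put
$$v:=2H-3\delta,\qquad h_0:=3H-2\delta.$$
We have $v^2=-10$, $h_0^2=10$ and $(h_0,v)=0$. The class of a line in $\Pi_0$ is $\frac12(v,-)$. We shall deform $M_0$ so that the plane survives and the quotient by $G$ has very few birational maps.
\medskip

{\bf Lemma 13}. {\em There is a vector $h\in\Lambda^G\cap v^{\perp}$, with direction arbitrarily close to that of $h_0$, such that $h^2=10m^2$ with $m$ prime to $30$, and such that $N:=\Z h\oplus\Z v$ is primitive in $\Lambda$.}
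\medskip

{\em Proof}. The vectors $h_0$ and $v$ are independent modulo $2$ and modulo $3$. The lattice $(H^2(S,\Z)^G\cap H^{\perp})\otimes\Z_5$ is unimodular of rank $9$. So it contains a primitive vector $h_5$ of square $10$, and $h_5$, $v$ are independent modulo $5$.

The quadric $\{x^2=10\}$ in $(\Lambda^G\cap v^{\perp})_{\Q}$ has the rational point $h_0$, so it satisfies weak approximation. Take a rational point close to $h_0$ at the places $\infty$, $2$, $3$, and close to $h_5$ at $5$. Let $h$ be its primitive integral multiple. Then $h^2$ has the required form, and $N$ is primitive at $2$, $3$ and $5$. If another prime divides $xh+yv$, then pairing with $v$ shows that it divides $y$, and hence also $x$. Q.E.D.
\medskip

Let $M$ be very general among the small $G$-equivariant deformations of $M_0$ on which $h$ and $v$ are of type $(1,1)$. Such deformations exist by the local Torelli theorem. The manifold $M$ is projective since $h^2>0$, and $G$ has finitely many fixed points on it. As $v$ stays algebraic, $\Pi_0$ deforms to a $G$-invariant plane $\Pi\subset M$ [Vo 2].

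The transcendental lattice of $M$ is $T=N^{\perp}\cap\Lambda^G$, of rank $9$. Let $\Lambda_G$ be the orthogonal complement of $\Lambda^G$, which is negative definite. Then
$$\mathrm{NS}(M)=N\oplus\Lambda_G.$$
Indeed, this holds at $3$ because $N\otimes\Z_3$ is unimodular. It holds at the other primes because there $\Lambda=\Lambda^G\oplus\Lambda_G$ and $N$ is primitive.

Recall the description of the cones of $M$ ([BHT], [Ma], [Mo]). The ample cone is a chamber cut out of the positive cone by the hyperplanes $r^{\perp}$, where $r\in\mathrm{NS}(M)$ has either $r^2=-2$, or $r^2=-10$ and $(r,\Lambda)=2\Z$. The class of a prime exceptional divisor is proportional to a class of square $-2$.

Let $\mathcal{C}$ be the closed positive cone of $N_{\mathbf{R}}$. Suppose that such a hyperplane $r^{\perp}$ meets the interior of $\mathcal{C}$, and write $r=r_1+r_2\in N\oplus\Lambda_G$. Since $M$ has an invariant ample class, $r_1\neq0$. Hence $r_1^2$ is a negative multiple of $10$. So $r_2=0$, and $r=xh+yv$ with $y^2-m^2x^2=1$. That is, $r=\pm v$.

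Thus the ray through $h$ divides $\mathcal{C}$ into two chambers, one of which is the invariant nef cone of $M$. The class $h$ defines a small contraction $M\to\bar M$. By [W-W], its exceptional locus is a disjoint union of planes, and $\Pi$ is one of them. Let $M'$ be the Mukai flop along these planes. It is projective, and $G$ acts on it with finitely many fixed points. Taking quotients by $G$, we get a flop
$$X:=M/G\ \stackrel{c}{\longrightarrow}\ Y:=\bar M/G\ \stackrel{c'}{\longleftarrow}\ X':=M'/G$$
of primitive symplectic fourfolds with singularities of type $\frac13(1,1,2,2)$. We identify both $\mathrm{Pic}(X)_{\Q}$ and $\mathrm{Pic}(X')_{\Q}$ with $N_{\Q}$. Then $\mathcal{C}=\mathrm{Nef}(X)\cup\mathrm{Nef}(X')$. An effective divisor pairs non-negatively with both nef cones, so its class lies in $\mathcal{C}$.
\medskip

{\bf Lemma 14}. {\em Every birational self-map of $X$ acts trivially on $N$, and hence is an automorphism.}
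\medskip

{\em Proof}. The map is an isomorphism in codimension one. Since $M$ is simply connected, it lifts to a birational self-map of $M$ normalizing $G$. The induced isometry of $\Lambda$ acts on $T$ by $\pm1$, because the rank of $T$ is odd. On $N$ it preserves $\mathcal{C}$ and $\{\pm v\}$, so it fixes $h$.

The lattice $\Lambda^G\otimes\Z_5$ is unimodular. Hence the $5$-parts of $N^*/N$ and $T^*/T$ are equivariantly isomorphic, and the isometry acts on them as a scalar. The $5$-part of $N^*/N$ is $(\Z/5\Z)^2$ with basis $h/5$, $v/5$. So $v$ is fixed as well. Q.E.D.
\medskip

{\bf Lemma 15}. {\em At the origin of $\C^4/G$, of type $\frac13(1,1,2,2)$, the ideal $J$ contains every invariant function of order at least $6$, and no function of order $3$. Orders are measured on $\C^4$.}
\medskip

{\em Proof}. There are no linear invariants, so the Jacobian of four invariants has order at least $4$.

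Let $a_1,a_2$ and $b_1,b_2$ be coordinates of weights $1$ and $2$. The ideal $J$ is stable under $GL_2\times GL_2$, and the polynomials of a given bidegree in $(a,b)$ form an irreducible representation. The quadruples
$$(a_1b_1,\,a_1b_2,\,a_2b_1,\,a_1^3),\quad(a_1^3,\,a_2^3,\,a_1b_1,\,a_1b_2),\quad(a_1^3,\,b_1^3,\,a_1b_2,\,a_2b_1)$$
have non-zero Jacobians of bidegrees $(4,1)$, $(6,0)$ and $(3,3)$. So $J$ contains all monomials of these bidegrees and, by symmetry, those of bidegrees $(1,4)$ and $(0,6)$. Every invariant monomial of degree at least $6$ is divisible by one of them. Q.E.D.
\medskip

{\bf Theorem 16}. {\em For the flop $X\to Y\leftarrow X'$ constructed above, $D(X)$ and $D(X')$ are not equivalent.}
\medskip

{\em Proof}. Suppose that there is an equivalence, hence a Fourier--Mukai equivalence $\Phi$. By Lemma 14, after composing $\Phi$ with an automorphism of $X$, we may assume that the map $f$ of Theorem 9 is the flop.

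(i) We show that no $Z_k$ maps onto a divisor $D_k$ of $X$. Suppose that one does. The exceptional locus of $c'$ is a union of rational surfaces. If the image of $Z_k$ in $X'$ were contained in it, all points of $D_k$ would have the same class in $G_0(X)_{\Q}$, by (5). Then $\sigma$ would vanish on the threefold $D_k$ by $(*)$, which is impossible.

So no component of $C_k$ lies in the exceptional locus. Therefore $C_k$ has non-negative degree on the transform of an ample divisor of $X$, as well as on $\mathrm{Nef}(X')$, and hence on all of $\mathcal{C}$. By (6), $\psi=\mathrm{id}+e$ with $e(\mathcal{C})\subset\mathcal{C}$. In the same way $\psi'=\mathrm{id}+e'$ with $e'(\mathcal{C})\subset\mathcal{C}$. Lemma 11 gives $e+e'+e'e=0$. As $\mathcal{C}$ contains no line, $e=0$. But for $L$ ample on $X'$, the class $e(L)$ is effective and contains $D_k$. This is a contradiction.

(ii) Let $\Pi'\subset M'$ be the plane dual to $\Pi$. Choose dual homogeneous coordinates $x_j$ on $\Pi$ and $y_j$ on $\Pi'$ which diagonalize $G$. The fixed points on the two planes are the coordinate points $p_0,p_1,p_2$ and $q_0,q_1,q_2$. We use the same names for their images in $X$ and $X'$. Choose an affine neighborhood $Y_0$ of $c(p_0)$ over which the $q_k$ are the only singular points of $X'$. Let $B$ be the coordinate ring of the inverse image of $Y_0$ in $\bar M$.

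Let $I$ and $I'$ be the ideal sheaves of $\Pi$ and $\Pi'$. We have $I^k/I^{k+1}=\mathrm{Sym}^k\Theta_{\Pi}$, whose first cohomology vanishes. By the theorem on formal functions, every section of $I/I^2$ is the leading term of a function in $B$. The common blow-up of the two planes has exceptional divisor $\{\sum x_jy_j=0\}\subset\Pi\times\Pi'$, with conormal bundle $\cO(1,1)$. Both $H^0(I/I^2)$ and $H^0(I'/I'^2)$ are the space of sections of this bundle.

For $j=1,2$, choose a $G$-eigenfunction $e_j\in B$ with leading term $x_0y_j$. As a vector field on $\Pi$, this term is $x_0\,\partial/\partial x_j$, which does not vanish at $p_0$. As a vector field on $\Pi'$, it is a multiple of $y_j\,\partial/\partial y_0$, which vanishes at $q_k$ for $k\neq j$. Hence $e_j$ has order $1$ at $p_0\in M$, and order at least $2$ at $q_k\in M'$ for $k\neq j$.

(iii) By (i), Proposition 12 applies to $p_0$ and gives a point $q=q_k$. Choose $j\in\{1,2\}$ different from $k$, and put
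$$g_0:=e_j^3\in B^G=\cO(Y_0).$$
This function has order at least $6$ at $q_k$ and order $3$ at $p_0$. By Lemma 15, it lies in $J_{X',q_k}$ but not in $J_{X,p_0}$. This contradicts Proposition 12. Q.E.D.
\medskip

{\bf Remark 17}. The equivalence $D(M)\cong D(M')$ of [Kaw] and [Na 2] has the $G$-equivariant kernel $\cO_{M\times_{\bar M}M'}$. So the smooth stacks $[M/G]$ and $[M'/G]$ are derived equivalent, although their coarse spaces are not.

\end{document}
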